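\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Cv}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bF}{\overline{\mathcal{F}}}
\newcommand{\bR}{\overline{\mathcal{R}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gm}{\mathbf{g}}
\newcommand{\rR}{\mathsf{R}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\II}{I\!I}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ins}{\mathrm{i}}
\newcommand{\trc}{\triangleright}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Pt}{\mathrm{pr}_t}
\newcommand{\Pp}{\mathrm{pr}_\perp}
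\newcommand{\Pts}{\mathrm{pr}_{t\star}}

\begin{document}

\title{Twisted submanifolds of $\RR^n$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fiore and Weber showed that a Drinfel'd twist based on vector fields tangent to
the level sets of a submersion $f$ deforms these level sets compatibly with their
embedding in $\RR^n$. If the vector fields are Killing, the same holds for the
metric and the Levi-Civita connection, and there is a twisted Gauss equation.
We give a short, self-contained proof in the original generality. The ideal of a
level set is determined by one integral formula. The twisted identities are
obtained by evaluating the classical ones, read as equalities of linear maps,
on a single tensor. No iterated twist is ever expanded.
\end{abstract}

\section{Introduction}

A submanifold inherits functions, a Cartan calculus, a metric and a connection
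from the ambient space, and the Gauss equation compares the two curvatures
\cite{KN}. It is not obvious how much of this survives on a noncommutative space;
an algebraic notion of submanifold was proposed in \cite{Masson}. For spaces
obtained by Drinfel'd twisting \cite{Dri83,ADMW} the question was answered by
Fiore and Weber \cite{FW} (see also the survey \cite{FWsurvey}). Here we prove
their result by a shorter route.

Let $\D\subset\RR^n$ be open and let $f=(f^1,\dots,f^k):\D\to\RR^k$ be smooth,
with Jacobian of rank $k$ everywhere. We work with $M=f^{-1}(0)$; replacing $f$ by
$f-c$ gives every other level set $M_c$. Let $\X$, $\Xi$, $\Omega$ be the smooth
complex functions, vector fields and 1-forms on $\D$, and set
\[
\Cv:=\{h\in\X \mid h|_M=0\},\qquad
\Xi_t:=\{X\in\Xi \mid X(f^1)=\dots=X(f^k)=0\}.
\]
Repeated indices are summed. The result of \cite{FW} has an analytic and a
geometric part, and we prove both. The first is Theorem~1 of that
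paper.\footnote{There the sum is written with $\bigoplus$, but what is asserted is
the existence of the $h_a$. They are not unique if $k\ge2$.}

\begin{theorem}\label{ideal}
$\Cv=\sum_a f^a\X$: every $h\in\Cv$ has the form $f^ah_a$ with $h_a\in\X$.
\end{theorem}

Now let $\F\in(U\g\ot U\g)[[\nu]]$ be a twist based on a Lie algebra $\g$ of vector
fields, with inverse $\bF=\bF_1\ot\bF_2$. It replaces each $\g$-module $V$ by
$V_\star:=V[[\nu]]$, and each bilinear map $B$ by its \emph{twist}
\begin{equation}\label{def}
B_\star(v,w):=B(v\bt w),\qquad\text{where}\quad
v\bt w:=(\bF_1\trc v)\ot(\bF_2\trc w).
\end{equation}
Throughout, $\ot$ is taken over $\CC$, so $B$ may be a Lie bracket or a connection.
The twist of the pointwise product is written $\star$. The geometric part is
announced in the abstract of \cite{FW} and occupies Propositions 2, 3 and 9--13
there. Its notation is recalled in section~\ref{prelim}, and
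Propositions~\ref{calculus}--\ref{gauss} state it in full detail.

\begin{theorem}\label{main}
Let $\F$ be any twist based on a Lie subalgebra $\g\subset\Xi_t$.
\begin{enumerate}
\item[i)] The $f^a$ are central in $\X_\star$ and generate $\Cv_\star$, and
$\X_\star/\Cv_\star=(\X/\Cv)_\star$. The twisted Cartan calculus of $\D$ projects
equivariantly onto the twist of the Cartan calculus of $M$.
\item[ii)] If $\g$ preserves a connection, then its twist is a twisted connection,
which can be projected to $M$. If $\g$ also preserves the tangent projection, then
projecting and twisting commute for the connection, its torsion and its curvature.
\item[iii)] Let $\g$ preserve a metric $\gm$, of any signature, that is
non-degenerate on the level sets. Then twisting commutes with the orthogonal
projections and with forming the Levi-Civita connections and the two fundamental
forms. For all $X,Y,Z,W\in\Xi_{t\star}$,
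\begin{align}
\gm_\star\big(\rR^\F_\star(X,Y)Z,W\big)
={}&\gm_\star\big(\rR^\F_{t\star}(X,Y)Z,W\big)\nonumber\\
&+\gm_\star\big(\II^\F_\star(X,\bR_1\trc Z),\II^\F_\star(\bR_2\trc Y,W)\big)
\label{twGauss}\\
&-\gm_\star\big(\II^\F_\star(\bR_{1\widehat{(1)}}\trc Y,\bR_{1\widehat{(2)}}\trc Z),
\II^\F_\star(\bR_2\trc X,W)\big).\nonumber
\end{align}
\end{enumerate}
\end{theorem}

In \cite{FW} the identities behind Theorem~\ref{main} are checked one at a time,
by expanding the twists and rearranging their legs. In particular, each term on the
right of (\ref{twGauss}) is brought to a common form by its own calculation, after
which the classical Gauss equation is applied. The uniqueness of the twisted
Levi-Civita connection and the description of its curvature are taken from
\cite{AC}. The closest alternative is due to Weber \cite{Weber},
\cite[\S5.3]{Thesis}. He first constructs Cartan calculi and Levi-Civita connections
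over general braided commutative algebras, and then shows that they are compatible
with twisting and with projection to submanifold algebras. We know of no proof of
(\ref{twGauss}) other than the original one.

We keep the classical linear maps unchanged and put the whole twist into their
argument. Equation (\ref{twGauss}) then \emph{is} the classical Gauss equation,
evaluated on $X\bt Y\bt Z\bt W$. The cocycle condition is used once, to see that
$\bt$ is associative. We need no antipode, hexagon relation or Koszul formula, and
no separately developed braided geometry. The principle behind this is not new.
It is Drinfel'd's observation that a twist gives a monoidal equivalence
\cite{Dri89}, which was applied to connections and metrics by Beggs and Majid
\cite{BM} and is also basic to \cite{AS,Weber}. The product $\bt$ is the
$\star$-tensor product of \cite{ADMW,FW}, taken over $\CC$. Our point is that its
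elementary properties, together with an inspection of lowest order terms in $\nu$,
suffice for all of Theorem~\ref{main}.

Theorem~\ref{ideal} is classical (see e.g.\ \cite[Ch.~I]{MR}), and there the gain
is more modest. The usual proof, followed in \cite{FW}, applies Hadamard's lemma in
adapted charts and glues the results. The homotopy of \cite[Lemma~5]{BHW} starts
instead from a tubular neighbourhood adapted to $f$. We avoid both constructions by
taking Hadamard's integral along the path of the continuous Newton method
\cite{Smale}, familiar also from the proof of Ehresmann's fibration theorem.

The paper is organized as follows. Section~\ref{prelim} sets up the evaluation
argument and applies it to connections. Section~\ref{sub} treats submanifolds,
first undeformed and then twisted, and proves Theorem~\ref{main}.
Section~\ref{ex} contains an example and section~\ref{out} some remarks.
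Theorem~\ref{ideal} is proved in the appendix.

\section{Preliminaries}\label{prelim}

\subsection{Twisting multilinear identities}

Let $H=U\g$, with coproduct $\Delta$ and counit $\varepsilon$. A \emph{twist based
on $\g$} is an element $\F=1\ot1+O(\nu)$ of $(H\ot H)[[\nu]]$ such that
\begin{equation}\label{cocycle}
(\F\ot1)(\Delta\ot\id)(\F)=(1\ot\F)(\id\ot\Delta)(\F),\qquad
(\varepsilon\ot\id)\F=1=(\id\ot\varepsilon)\F .
\end{equation}
With summations suppressed, we write
\[
\bR=\bR_1\ot\bR_2:=\F\,\bF_{21},\qquad
\Delta_\F(u)=u_{\widehat{(1)}}\ot u_{\widehat{(2)}}:=\F\Delta(u)\bF .
\]
Primes distinguish copies of $\bR$, and $H^\F$ is $H[[\nu]]$ with the coproduct
$\Delta_\F$. The words module, invariant and equivariant refer to $\g$. An
\emph{operation} is an equivariant linear map $B:V\ot W\to V'$; the flip
$\tau:V\ot W\to W\ot V$ is an example. Linear maps are extended to power series
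coefficientwise.

\begin{prop}\label{rules}
The product $\bt:V_\star\times W_\star\to(V\ot W)_\star$ is associative, and equals
$\ot$ if one factor is invariant. For equivariant linear maps $\phi,\psi$ and
$u\in H^\F$,
\begin{align}
(\phi\ot\psi)(v\bt w)&=\phi(v)\bt\psi(w),\label{nat}\\
\tau(v\bt w)&=(\bR_1\trc w)\bt(\bR_2\trc v),\label{flip}\\
u\trc(v\bt w)&=(u_{\widehat{(1)}}\trc v)\bt(u_{\widehat{(2)}}\trc w).\label{act}
\end{align}
\end{prop}

\begin{proof}
The first sentence is (\ref{cocycle}), inverted. The three formulae hold because
$\phi,\psi$ commute with the legs of $\bF$, because $\bF_{21}=\bF\,\bR$, and because
$\Delta(u)\bF=\bF\Delta_\F(u)$.
\end{proof}

By associativity, (\ref{nat}) and (\ref{flip}), an operation or a flip applied to
two neighbouring factors turns a $\bt$-product into $\bt$-products:
\begin{align*}
(\id\ot B\ot\id)(p\bt v\bt w\bt q)&=p\bt B_\star(v,w)\bt q,\\
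(\id\ot\tau\ot\id)(p\bt v\bt w\bt q)&=p\bt(\bR_1\trc w)\bt(\bR_2\trc v)\bt q .
\end{align*}
Consider a classical identity built from operations and equivariant linear maps, in
every term of which each of the variables $v_1,\dots,v_r$ occurs once. It is an
equality of linear maps on $V_1\ot\dots\ot V_r$, so we may \emph{evaluate} it on
$v_1\bt\dots\bt v_r$. By the last two formulae, \emph{the result is the same
identity, with every operation twisted and one $\bR$ inserted for every exchange
of neighbouring arguments.}

For instance, if equivariant maps $\rho$ satisfy $\rho B=B'(\rho\ot\rho)$, then
\begin{equation}\label{hom}
\rho B_\star(v,w)=B'_\star(\rho v,\rho w).
\end{equation}
Thus twisting commutes with passing to submodules and to quotients. By (\ref{act}),
the twist of every operation is $H^\F$-equivariant; we shall not repeat this in
each case. Twisting also leaves annihilators unchanged.

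\begin{prop}\label{ann}
Let $B:V\ot W\to V'$ be an operation and $A=\{v\in V\mid B(v,W)=0\}$. Then
$\{v\in V_\star\mid B_\star(v,W_\star)=0\}=A_\star$, and likewise in the second
argument. In particular $B_\star$ is non-degenerate if $B$ is.
\end{prop}

\begin{proof}
$A$ is a submodule, since $B(\xi\trc v,w)=\xi\trc B(v,w)-B(v,\xi\trc w)$ for
$\xi\in\g$. Hence $B_\star(A_\star,W_\star)=0$. If $v=\sum_j\nu^jv_j$ and $v_m$ is
the first coefficient outside $A$, it follows that
$B_\star(v,w)=\nu^mB(v_m,w)+O(\nu^{m+1})$, which is nonzero for some $w\in W$.
\end{proof}

\subsection{Twisted calculus, connections, metrics}\label{geom}

Let $\g$ act by Lie derivatives. The product with functions, $\ot_\X$, $\wedge$, the
pairing $\la\,,\ra$, the Lie bracket, the insertion $\ins$ and the Lie derivative
$\Lie$ are operations, and $d$ is equivariant. Their twists
$\star,\ot_\star,\wedge_\star,\dots$, together with $d$, form the \emph{twisted
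Cartan calculus} \cite{ADMW}. Its identities are the evaluated classical ones. In
particular $\X_\star$ is associative, $\Xi_\star$ is a $\star$-Lie algebra, the
tensor fields form $\X_\star$-bimodules, and equivariant $\X$-linear maps become
bimodule maps.

We use the definitions of \cite{ADMW,AC,FW}. A \emph{twisted connection} is a
$\CC[[\nu]]$-bilinear map $(X,T)\mapsto\nabla^\F_XT$ that preserves the type of the
tensor field $T$, is left $\X_\star$-linear in $X$, equals the twisted Lie
derivative $\Lie^\star_X$ on functions, and satisfies
\begin{equation}\label{leib}
\begin{split}
\nabla^\F_XB_\star(T,T')={}&
B_\star\big(\bR_1\trc\nabla^\F_{\bR'_2\trc X}(\bR''_2\trc T),\,
(\bR_2\bR'_1\bR''_1)\trc T'\big)\\
&+B_\star\big(\bR_1\trc T,\nabla^\F_{\bR_2\trc X}T'\big)
\end{split}
\end{equation}
for $B=\ot_\X$ and $B=\la\,,\ra$. For a connection on vector fields alone one
requires left linearity in $X$ and the special case
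\begin{equation}\label{leib0}
\nabla^\F_X(h\star Y)=\Lie^\star_X(h)\star Y+(\bR_1\trc h)\star\nabla^\F_{\bR_2\trc X}Y .
\end{equation}
Torsion and curvature are
\begin{align*}
\tT^\F_\star(X,Y)&=\nabla^\F_XY-\nabla^\F_{\bR_1\trc Y}(\bR_2\trc X)-[X,Y]_\star,\\
\rR^\F_\star(X,Y)Z&=\nabla^\F_X\nabla^\F_YZ
-\nabla^\F_{\bR_1\trc Y}\nabla^\F_{\bR_2\trc X}Z-\nabla^\F_{[X,Y]_\star}Z .
\end{align*}
The next two propositions hold, with the same proofs, if $\Xi$ stands for the
sections of an involutive subbundle of the tangent bundle of any manifold, $\Omega$
for its dual, and $\g$ acts through such sections. We shall apply them also to
$\Xi_t$ and to the vector fields on $M$.

\begin{prop}\label{conn}
Let $\nabla:\Xi\ot\Xi\to\Xi$ be an equivariant connection, with torsion $\tT$ and
curvature $\rR$. Then $\nabla^\F:=\nabla_\star$ is a twisted connection, the first
term on the right of (\ref{leib}) equals $B_\star(\nabla^\F_XT,T')$, and
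\begin{equation}\label{curv}
\tT^\F_\star(X,Y)=\tT(X\bt Y),\qquad \rR^\F_\star(X,Y)Z=\rR(X\bt Y\bt Z).
\end{equation}
These are bimodule maps, and the tensor fields that represent them through the
twisted pairing are the undeformed $\tT$ and $\rR$.
\end{prop}

\begin{proof}
The extension of $\nabla$ to tensor fields is defined through $\la\,,\ra$ and
$\ot_\X$, so it is equivariant. Evaluate $\nabla_{hX}T=h\nabla_XT$ and the two
identities
\[
\nabla(\id\ot B)=B(\nabla\ot\id)+B(\id\ot\nabla)\tau_{12},\qquad
\nabla\ot\id=\tau(\id\ot\nabla)\tau_{12}\tau_{23},
\]
where $\tau_{ij}$ flips the factors $i,j$. The first is the Leibniz rule and the
second is a tautology. We get left linearity and both forms of (\ref{leib}).
Evaluating the definitions of $\tT,\rR$ gives (\ref{curv}), and evaluating their
$\X$-linearity gives the bimodule property. Since the tensor field $\rR$ is
invariant, $\la X\ot_\star Y\ot_\star Z,\rR\ra_\star=\rR(X\bt Y\bt Z)$. No other
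tensor field satisfies this, as the lowest order term of the difference would pair
to zero with all $X,Y,Z$. The same applies to $\tT$.
\end{proof}

Let $\gm$ be an invariant metric, i.e.\ let $\g$ consist of Killing vector fields.
In \cite{FW} the twisted metric is defined by contracting $\gm$ with $Y$ and $X$ in
the twisted pairing, which gives $\la X\ot_\star Y,\gm\ra_\star$. As $\gm$ is
invariant, this is $\gm(X\bt Y)$, in agreement with (\ref{def}). The same holds for
$\gm^{-1}$. A twisted connection is \emph{Levi-Civita} if it is torsion-free and
satisfies (\ref{leib}) for $B=\gm$.

\begin{prop}\label{LC}
The Levi-Civita connection $\nabla$ of an invariant metric is equivariant, and
$\nabla^\F$ is the only twisted Levi-Civita connection.
\end{prop}

\begin{proof}
The classical conditions are $\nabla_XY-\nabla_YX=[X,Y]$ and
$X\gm(Y,Z)=\gm(\nabla_XY,Z)+\gm(Y,\nabla_XZ)$. The associated homogeneous system,
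\begin{equation}\label{homog}
A(X,Y)=A(Y,X),\qquad \gm\big(A(X,Y),Z\big)+\gm\big(Y,A(X,Z)\big)=0,
\end{equation}
forces $A=0$: a cyclic permutation of $X,Y,Z$ changes the sign of $\gm(A(X,Y),Z)$,
and has order three. Acting with $\xi\in\g$ on the classical conditions shows that
$A(X,Y)=[\xi,\nabla_XY]-\nabla_{[\xi,X]}Y-\nabla_X[\xi,Y]$ solves (\ref{homog}).
So $\nabla$ is equivariant, and evaluation shows that $\nabla^\F$ is Levi-Civita.
If a second twisted Levi-Civita connection differed from $\nabla^\F$ on vector
fields, the lowest order term of the difference would be a nonzero solution of
(\ref{homog}), because $\bF$ and $\bR$ are $1\ot1+O(\nu)$. Finally, (\ref{leib})
determines a twisted connection from its values on vector fields.
\end{proof}

\section{Twisted level sets in $\RR^n$}\label{sub}

\subsection{Undeformed geometry of the level sets}\label{classical}

Let $\Xi_\Cv=\{X\in\Xi\mid X(f^a)\in\Cv\ \forall a\}$ and
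$\Xi_{\Cv\Cv}=\{X\in\Xi\mid X(\X)\subset\Cv\}=\Cv\,\Xi$, and let
$\I\subset\Omega^\bullet$ be the ideal generated by the $f^a$ and $df^a$. The
functions, vector fields and forms on $M$ are
\[
\X^M=\X/\Cv,\qquad \Xi_M=\Xi_\Cv/\Xi_{\Cv\Cv},\qquad \Omega^\bullet_M=\Omega^\bullet/\I .
\]
We denote all quotient maps by $\rho$. By Theorem~\ref{ideal}, $X\in\Xi_\Cv$ if and
only if $X(\Cv)\subset\Cv$. Hence $\Xi_\Cv$ is a Lie algebra, with subalgebra
$\Xi_t$ and ideal $\Xi_{\Cv\Cv}$. Moreover, $\I$ is stable under $d$ and under
$\ins_X$ for $X\in\Xi_\Cv$, and contains the image of $\ins_X$ for
$X\in\Xi_{\Cv\Cv}$. Since $\Lie_X=d\,\ins_X+\ins_Xd$, the whole Cartan calculus
passes to the quotients. In particular the maps $\rho$ are $\Xi_t$-equivariant.

A \emph{dual frame} consists of real vector fields $N_1,\dots,N_k$ on $\D$ with
$N_a(f^b)=\delta_a^b$. A metric $\gm$ is non-degenerate on the level sets exactly
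when the matrix $E^{ab}=\gm^{-1}(df^a,df^b)$ has an inverse $K_{ab}$. (Otherwise one
shrinks $\D$ to the open set where it does, as in \cite{FW}.) Then
\begin{equation}\label{frame}
N_a=K_{ab}\operatorname{grad}f^b
\end{equation}
is a dual frame. The Euclidean metric shows that one always exists. Any dual frame
gives idempotents on $\Xi$ and $\Omega$ that are transposes of each other:
\begin{equation}\label{proj}
\Pp X=X(f^a)N_a,\qquad \Pp\omega=\la N_a,\omega\ra\,df^a,\qquad \Pt=\id-\Pp .
\end{equation}
Therefore
\begin{equation}\label{split}
\Xi=\Xi_t\oplus\Xi_\perp,\qquad \Omega=\Omega_t\oplus\Omega_\perp .
\end{equation}
Here $\Xi_\perp,\Omega_\perp$ have the bases $\{N_a\},\{df^a\}$, and
$\Omega_\perp,\Omega_t$ are the annihilators of $\Xi_t,\Xi_\perp$. For
$\xi\in\Xi_t$ the field $[\xi,N_a]$ lies in $\Xi_t$, so $\xi$ preserves the
projections if and only if it preserves the $N_a$.

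Put $\Omega_\Cv=\{\omega\in\Omega\mid\la\Xi_\perp,\omega\ra\subset\Cv\}$. By
(\ref{proj}), $\Pp$ maps $\Xi_\Cv$ into $\Cv\,\Xi$ and $\Omega_\Cv$ into
$\Cv\,\Omega$. So on these two spaces $\Pt$ preserves classes, and
\begin{equation}\label{repr}
\Xi_M\cong\Xi_t/\Cv\,\Xi_t,\qquad
\Omega^1_M\cong\Omega_t/\Cv\,\Omega_t\cong\Omega_\Cv/\Cv\,\Omega .
\end{equation}
Given a connection or a metric, define on $\Xi_t\ot\Xi_t$ the maps
$\nabla_t=\Pt\nabla$, $\II=\Pp\nabla$ and $\gm_t=\gm$. In each argument they commute
with multiplication by the $f^a$. By (\ref{repr}) and Theorem~\ref{ideal} they
descend to $M$, where $\II$ takes values in $\Xi_\perp/\Cv\,\Xi_\perp$.

\begin{prop}\label{riem}
Take the frame (\ref{frame}) and the Levi-Civita connection $\nabla$ of $\gm$. The
splittings (\ref{split}) are orthogonal, with non-degenerate summands. The $N_a$ are
invariant under the Killing vector fields in $\Xi_t$. The Levi-Civita connection of
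$\gm_t$ is $\nabla_t$, and for $X,Y,Z,W\in\Xi_t$ its curvature $\rR_t$ satisfies
\begin{equation}\label{Gauss}
\begin{split}
\gm\big(\rR(X,Y)Z,W\big)={}&\gm\big(\rR_t(X,Y)Z,W\big)\\
&+\gm\big(\II(X,Z),\II(Y,W)\big)-\gm\big(\II(Y,Z),\II(X,W)\big).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Orthogonality follows from $\gm(N_a,X)=K_{ab}X(f^b)$ and
$\gm^{-1}(df^a,\omega)=E^{ab}\la N_b,\omega\ra$, and orthogonal direct summands of a
non-degenerate space are non-degenerate. A vector field that preserves $f$ and $\gm$
preserves every ingredient of (\ref{frame}). The tangent parts of the two
Levi-Civita conditions for $\nabla$ are those for $\nabla_t$. The rest is the usual
argument \cite{KN}: differentiating $\gm(\II(Y,Z),W)=0$ along $X$ gives
\[
\gm(\nabla_X\nabla_YZ,W)=\gm(\nabla_{t,X}\nabla_{t,Y}Z,W)-\gm\big(\II(Y,Z),\II(X,W)\big).
\]
Antisymmetrize in $X,Y$ and subtract
$\gm(\nabla_{[X,Y]}Z,W)=\gm(\nabla_{t,[X,Y]}Z,W)$.
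\end{proof}

\subsection{Twisted geometry of the level sets}

From now on $\F$ is based on $\g\subset\Xi_t$. Propositions~\ref{calculus} and
\ref{projconn} prove parts i) and ii) of Theorem~\ref{main}, and
Propositions~\ref{metric} and \ref{gauss} prove part iii).

\begin{prop}\label{calculus}
For $h\in\X_\star$ we have $f^a\star h=f^ah=h\star f^a$, and
$\Cv_\star=\sum_af^a\star\X_\star$. The spaces $\Xi_{t\star}\subset\Xi_{\Cv\star}$
are $\star$-Lie subalgebras of $\Xi_\star$. The maps $\rho$ intertwine the twisted
Cartan calculi, so their kernels are ideals and
\[
\X_\star/\Cv_\star\cong\X^M_\star,\qquad
\Xi_{\Cv\star}/\Xi_{\Cv\Cv\star}\cong\Xi_{M\star}=\rho(\Xi_{t\star}),\qquad
\Omega^\bullet_\star/\I_\star\cong\Omega^\bullet_{M\star}.
\]
The annihilator of $\Xi_{t\star}$ under $\la\,,\ra_\star$ is
$\Omega_{\perp\star}=\bigoplus_a\X_\star\star df^a=\bigoplus_adf^a\star\X_\star$.
These spaces and their exterior powers are $U\Xi_t^\F$-equivariant
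$\X_\star$-bimodules.
\end{prop}

\begin{proof}
We may take $\g=\Xi_t$. The $f^a$ and $df^a$ are invariant, so products with them
are undeformed. Theorem~\ref{ideal}, applied to each coefficient, then describes
$\Cv_\star$. The annihilator is given by Proposition~\ref{ann}. The other claims are
(\ref{act}) and (\ref{hom}) for the inclusions and quotient maps of
section~\ref{classical}, together with (\ref{repr}).
\end{proof}

In the absence of a metric no tangent projection is specified in \cite{FW}. We
allow the one defined by any dual frame.

\begin{prop}\label{projconn}
Let $\nabla$ be an equivariant connection and $\{N_a\}$ a dual frame, and set
$\Pts X=X-X(f^a)\star N_a$. Then $\nabla^\F_t:=\Pts\nabla^\F$ is a twisted
connection on the vector fields $\Xi_{t\star}$, and descends to $\Xi_{M\star}$. If
the $N_a$ are invariant, then $\Pts=\Pt$ and $\nabla^\F_t=(\nabla_t)_\star$. In that
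case (\ref{curv}) holds for $\nabla_t$, both on $\Xi_t$ and on $M$.
\end{prop}

\begin{proof}
The map $X\mapsto X(f^a)$ is equivariant and $\X$-linear, hence $\X_\star$-linear.
So $\Pts$ is a left $\X_\star$-linear projection onto $\Xi_{t\star}$, and composing
with it preserves left linearity and (\ref{leib0}). By these two properties
$\nabla^\F_t$ commutes with the $f^a$ in both arguments, so it descends by
(\ref{repr}). If the $N_a$ are invariant, the $\star$ in $\Pts$ may be dropped, and
$\nabla^\F_{t,X}Y=\Pt\nabla(X\bt Y)=\nabla_t(X\bt Y)$. As $\nabla_t$ is then
equivariant, Proposition~\ref{conn} and (\ref{hom}) apply.
\end{proof}

For the rest of the section $\g$ consists of Killing vector fields of $\gm$, the
frame is (\ref{frame}), and $\nabla$ is the Levi-Civita connection.

\begin{prop}\label{metric}
The splittings $\Xi_\star=\Xi_{t\star}\oplus\Xi_{\perp\star}$ and
$\Omega_\star=\Omega_{t\star}\oplus\Omega_{\perp\star}$ are splittings of
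$H^\F$-equivariant bimodules, with the following properties.
\begin{enumerate}
\item[a)] With respect to $\gm_\star$, resp.\ $\gm^{-1}_\star$, each summand is
non-degenerate and is the orthogonal complement of the other. The spaces
$\Omega_{t\star}$ and $\Omega_{\Cv\star}$ consist of the $\omega$ for which
$\la\Xi_{\perp\star},\omega\ra_\star$ vanishes, resp.\ lies in $\Cv_\star$.
\item[b)] The orthogonal projections are the undeformed maps (\ref{proj}). Their
extensions to exterior powers are multiplicative for $\wedge_\star$. On
$\Xi_{\Cv\star}$ and $\Omega_{\Cv\star}$ the map $\Pt$ preserves classes.
\item[c)] On $\Xi_{t\star}$ the maps $\gm_\star$, $\nabla^\F_t$ and
$\II^\F_\star:=\Pp\nabla^\F$ are the twists of $\gm_t$, $\nabla_t$ and $\II$, and
$\nabla^\F_t$ is the unique twisted Levi-Civita connection of $\gm_t$. All three
descend to $M$, where the same statements hold.
\end{enumerate}
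\end{prop}

\begin{proof}
By Proposition~\ref{riem} the projections (\ref{proj}) are equivariant. As they are
$\X$-linear, they split $\Xi_\star,\Omega_\star$ into equivariant bimodules. For a),
apply Proposition~\ref{ann} to the restrictions of $\gm$, $\gm^{-1}$, $\la\,,\ra$
and $\rho\circ\la\,,\ra$ in which one or both arguments lie in a summand of
(\ref{split}). Part b) follows from a), (\ref{hom}) and section~\ref{classical}.
In c) we have $\II^\F_\star(X,Y)=\Pp\nabla(X\bt Y)=\II(X\bt Y)$, and likewise for
the other two maps. Now use Proposition~\ref{LC} for $\Xi_t$ and $\Xi_M$, and
(\ref{hom}).
\end{proof}

\begin{prop}\label{gauss}
The twisted Gauss equation (\ref{twGauss}) holds on $\Xi_{t\star}$, and hence on
$M$.
\end{prop}

\begin{proof}
Let $\sigma$ move the first tensor factor past the next two. On $\Xi_t^{\ot4}$,
equation (\ref{Gauss}) reads
\[
\gm(\rR\ot\id)=\gm(\rR_t\ot\id)+\gm(\II\ot\II)(\tau_{23}-\sigma).
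\]
Evaluate it on $\Theta=X\bt Y\bt Z\bt W$. By (\ref{nat}) and (\ref{curv}), the two
curvature terms become those of (\ref{twGauss}). By (\ref{flip}) and (\ref{act}),
\begin{align*}
\tau_{23}\Theta&=X\bt(\bR_1\trc Z)\bt(\bR_2\trc Y)\bt W,\\
\sigma\Theta&=(\bR_{1\widehat{(1)}}\trc Y)\bt(\bR_{1\widehat{(2)}}\trc Z)
\bt(\bR_2\trc X)\bt W .
\end{align*}
These give the other two terms, since by (\ref{nat}) the map $\gm(\II\ot\II)$ sends
$v_1\bt v_2\bt v_3\bt v_4$ to
$\gm_\star\big(\II^\F_\star(v_1,v_2),\II^\F_\star(v_3,v_4)\big)$.
\end{proof}

\section{An example: twisted pseudospheres}\label{ex}

Let $\gm$ have constant coefficients $\eta_{ij}$, and take
$f=\frac12\eta_{ij}x^ix^j$ on $\D=\{f\ne0\}$. Then $N=x^i\partial_i/(2f)$,
$\gm(N,N)=1/(2f)$ and $\II(X,Y)=-\gm(X,Y)N$. Since $\rR=0$, equation (\ref{Gauss})
becomes $2f\,\rR_t(X,Y)Z=X\,\gm(Y,Z)-Y\,\gm(X,Z)$. For any twist based on
$\mathfrak{so}(\eta)$, evaluation on $X\bt Y\bt Z$ gives the curvature of the
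twisted $M_c$, $c\neq0$:
\[
\rR^\F_{t\star}(X,Y)Z=\frac1{2c}\Big[X\star\gm_\star(Y,Z)
-(\bR_1\trc Y)\star\gm_\star(\bR_2\trc X,Z)\Big].
\]
This covers the Jordanian deformation of the circular hyperboloids in Minkowski
$\RR^3$ studied in \cite{FW,FFW}.

\section{Final remarks}\label{out}

We have not required $\F$ to be real or unitary. If it is, the involution of a
twisted module is the undeformed one, possibly followed by the action of an element
of $H[[\nu]]$ \cite[\S2.1.2]{FW}. All our submodules are stable under both, so the
involutions pass to $M$ as well.

The equations of Codazzi and Ricci are also multilinear identities between
operations, so evaluation gives their twisted forms. The limit of the method is
equivariance. Levi-Civita connections exist for metrics that are not invariant
\cite{Aschieri}, but such a metric is not an operation in our sense, and we make no
claim about the geometry it induces on $M$.

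\section{Appendix}

\subsection{Proof of Theorem \ref{ideal}}

Let $\{N_a\}$ be the dual frame (\ref{frame}) of the Euclidean metric. For
$x\in\D$ let $\gamma_x$ be the maximal solution of
\[
\dot\gamma_x(s)=-f^a(x)\,N_a\big(\gamma_x(s)\big),\qquad \gamma_x(0)=x .
\]
Let $U$ be the set of $x$ for which $\gamma_x$ exists on $[0,1]$. By smooth
dependence on initial values and parameters, $U$ is open and $\gamma_x(s)$ is smooth
on $[0,1]\times U$. For $x\in M$ the curve is constant, so $M\subset U$. Since
$\frac{d}{ds}f(\gamma_x(s))=-f(x)$, we have $\gamma_x(1)\in M$. Hence, for
$h\in\Cv$ and $x\in U$,
\[
h(x)=h(\gamma_x(0))-h(\gamma_x(1))=f^a(x)\int_0^1(N_ah)(\gamma_x(s))\,ds .
\]
Choose a smooth cutoff $\chi$ on $\D$, supported in $U$ and equal to $1$ near the
closed set $M$. Then
\[
h_a(x):=\chi(x)\int_0^1(N_ah)(\gamma_x(s))\,ds
+\big(1-\chi(x)\big)\frac{f^a(x)\,h(x)}{|f(x)|^2}
\]
is smooth on $\D$, each term being extended by zero, and $f^ah_a=h$. The inclusion
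$\sum_af^a\X\subset\Cv$ is clear. \qed

\begin{thebibliography}{99}

\bibitem{Aschieri} P.~Aschieri, \emph{Cartan structure equations and Levi-Civita
connection in noncommutative geometry}, arXiv:2006.02761.

\bibitem{AC} P.~Aschieri, L.~Castellani, \emph{Noncommutative gravity solutions},
J.\ Geom.\ Phys.\ \textbf{60} (2010), 375.

\bibitem{ADMW} P.~Aschieri, M.~Dimitrijevi\'c, F.~Meyer, J.~Wess,
\emph{Noncommutative geometry and gravity}, Class.\ Quantum Grav.\ \textbf{23}
(2006), 1883.

\bibitem{AS} P.~Aschieri, A.~Schenkel, \emph{Noncommutative connections on bimodules
and Drinfeld twist deformation}, arXiv:1210.0241.

\bibitem{BM} E.~J.~Beggs, S.~Majid, \emph{Nonassociative Riemannian geometry by
twisting}, arXiv:0912.1553.

\bibitem{BHW} M.~Bordemann, H.-C.~Herbig, S.~Waldmann, \emph{BRST cohomology and
phase space reduction in deformation quantisation}, arXiv:math/9901015.

\bibitem{Dri83} V.~G.~Drinfel'd, \emph{On constant quasiclassical solutions of the
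Yang--Baxter quantum equation}, Soviet Math.\ Dokl.\ \textbf{28} (1983), 667.

\bibitem{Dri89} V.~G.~Drinfel'd, \emph{Quasi-Hopf algebras}, Leningrad Math.\ J.\
\textbf{1} (1990), 1419.

\bibitem{FFW} G.~Fiore, D.~Franco, T.~Weber, \emph{Twisted quadrics and algebraic
submanifolds in $\RR^n$}, arXiv:2005.03509.

\bibitem{FW} G.~Fiore, T.~Weber, \emph{Twisted submanifolds of $\RR^n$},
arXiv:2003.03854.

\bibitem{FWsurvey} G.~Fiore, T.~Weber, \emph{Twisted geometry for submanifolds of
$\RR^n$}, arXiv:2205.00216.

\bibitem{KN} S.~Kobayashi, K.~Nomizu, \emph{Foundations of Differential Geometry},
Vol.~II, Interscience, 1969.

\bibitem{Masson} T.~Masson, \emph{Submanifolds and quotient manifolds in
noncommutative geometry}, J.\ Math.\ Phys.\ \textbf{37} (1996), 2484.

\bibitem{MR} I.~Moerdijk, G.~E.~Reyes, \emph{Models for Smooth Infinitesimal
Analysis}, Springer, 1991.

\bibitem{Smale} S.~Smale, \emph{A convergent process of price adjustment and global
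Newton methods}, J.\ Math.\ Econom.\ \textbf{3} (1976), 107.

\bibitem{Weber} T.~Weber, \emph{Braided Cartan calculi and submanifold algebras},
arXiv:1907.13609.

\bibitem{Thesis} T.~Weber, \emph{Braided commutative geometry and Drinfel'd twist
deformations}, PhD thesis, Universit\`a di Napoli Federico II, arXiv:2002.11478.

\end{thebibliography}

\end{document}
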